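\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathbf}

\title{Ramsey bounds for algebraic graphs and hypergraphs by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is algebraic of complexity $(n,d,m)$ if its vertices are points of $\F^n$, for some field $\F$, and adjacency depends only on which of $m$ given polynomials of degree at most $d$ vanish. Sudakov and Tomon proved that such a graph on $N$ vertices has a clique or an independent set of size $\Omega_{n,d,m}(N^{1/\gamma})$, where $\gamma=O(nm\min\{d,n\log d/\log n\})$.

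We give a one-page proof of this theorem that uses only a greedy choice and elementary linear algebra. It yields the stronger value $\gamma=n$, for all $d$ and $m$. The same proof applies to colorings with any number of colors, where this exponent is optimal, and it extends to hypergraphs.
\end{abstract}

\section{Introduction}

Every $N$-vertex graph has a clique or an independent set of size $\Omega(\log N)$ \cite{ESz35}, and random graphs show that no more can be guaranteed \cite{E47}. Several well known attempts to imitate random graphs explicitly, such as Paley graphs and the construction of Frankl and Wilson \cite{FW81}, define adjacency by polynomial equations. This note concerns the limitations of such constructions.

We follow the terminology of \cite{ST}. Let $n,d,m$ be positive integers, let $r\geq 2$, and let $V\subset\F^n$ be finite, where $\F$ is an arbitrary field. Given polynomials $f_1,\dots,f_m:(\F^n)^r\to\F$, the \emph{zero-pattern} of $(\m v_1,\dots,\m v_r)$ is the set
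$$\{i\in[m]: f_i(\m v_1,\dots,\m v_r)=0\}.$$
A coloring of the $r$-element subsets of $V$ is \emph{algebraic of complexity $(n,d,m)$} if, for some $f_1,\dots,f_m$ of degree at most $d$, the color of $\{\m v_1,\dots,\m v_r\}$ is a function of the zero-pattern of $(\m v_1,\dots,\m v_r)$. The polynomials need not be symmetric. A graph or an $r$-uniform hypergraph is algebraic of complexity $(n,d,m)$ if its coloring into edges and non-edges is.

\subsection{Algebraic graphs}

R\'onyai, Babai and Ganapathy \cite{RBG01} found a complete bipartite graph with parts of size $\Omega_{n,d,m}(N^{1/(n+1)})$ in every $N$-vertex algebraic graph or in its complement. The main theorem of Sudakov and Tomon \cite[Theorem 1.1]{ST} provides a clique or an independent set of size $\Omega_{n,d,m}(N^{1/\gamma})$, where
\begin{equation}\label{equ:ST}
\gamma=cnm\min\left\{d,\frac{n\log d}{\log n}\right\}
\end{equation}
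and $c$ is an absolute constant. We give a short proof of their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Every algebraic graph of complexity $(n,d,m)$ on $N$ vertices has a clique or an independent set of size at least
$$\frac{N^{1/n}}{4dm\binom{n+d}{d}}.$$
\end{theorem}

\noindent
The minimum in (\ref{equ:ST}) is at least $1$ for $n,d\geq 2$, so this contains the result of \cite{ST} with $c=1$. It also covers the cases $n=1$ and $d=1$, in which the expression (\ref{equ:ST}) degenerates.

The number of colors plays no role in the argument. Hence we obtain the same strengthening of \cite[Theorem 1.2]{ST}, and Theorem \ref{thm:main} is its two-color case.

\begin{theorem}\label{thm:multicolor}
Every algebraic edge-coloring of $K_N$ of complexity $(n,d,m)$ has a monochromatic clique of size at least $N^{1/n}/\bigl(4dm\binom{n+d}{d}\bigr)$.
\end{theorem}

\noindent
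Here the exponent $1/n$ cannot be improved, see Section \ref{sect:remarks}.

\subsection{Algebraic hypergraphs}

For $r$-uniform hypergraphs, \cite[Theorem 1.3]{ST} gives $\gamma=2r^2m\bigl(\binom{n+d}{d}+1\bigr)$ by a separate argument. Our method gives $\gamma=(r-1)n$.

\begin{theorem}\label{thm:hypergraph}
Let $r\geq 2$. Every algebraic coloring of complexity $(n,d,m)$ of the $r$-element subsets of an $N$-element set has a monochromatic clique of size at least
$$\left(\frac{N^{1/n}}{2dm\binom{n+d}{d}}\right)^{1/(r-1)}.$$
\end{theorem}

\subsection{Earlier proofs and related work}

The proof of (\ref{equ:ST}) in \cite{ST} combines the bound of \cite{RBG01} on the number of zero-patterns with Haussler's packing lemma \cite{H95} to find a sparse pair of vertex sets. A family of forbidden subdigraphs is then used to clean this pair, and also to control an iteration with two kinds of steps, whose losses have to be balanced.

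Polynomial-size cliques or independent sets also exist in stable hypergraphs, by a theorem of Malliaris and Shelah \cite{MS14} for which Chernikov and Starchenko \cite{CS18} gave a short proof. They exist in graphs of bounded VC-dimension as well, by a theorem of Nguyen, Scott and Seymour \cite{NSS}, whose exponent was recently improved by Sun, Wang and Zeng \cite{SWZ}. These results apply to algebraic graphs, but they do not give the exponent (\ref{equ:ST}). For semi-algebraic graphs over $\mathbb{R}$, see Tidor and Yu \cite{TY}.

Our proof has two steps and quotes no outside result. Suppose that monochromatic cliques have size at most $k$. A greedy choice shows that every set of at least two vertices is covered by $O(mk)$ hypersurfaces of degree at most $d$, none of which contains the whole set. Interpolating on one hypersurface after another, we then express every function on the vertex set as a polynomial of degree $O_{n,d,m}(k)$. Counting monomials gives $N=O_{n,d,m}(k^n)$. Passing to a hypersurface costs only an additive term in the degree, rather than a factor in the number of vertices, which is why $d$ and $m$ disappear from the exponent.

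Several ingredients have precedents. The fact that one can pass to a new zero set at most $\binom{n+d}{d}$ times is a form of the rank argument in \cite[Section 2.3]{ST}. Bounding the size of a set by the dimension of a space of polynomials is the classical linear algebra method, used for example in \cite{RBG01}. Interpolating hypersurface by hypersurface is a multivariate version of Newton's formula, and it also underlies the Horace method of Hirschowitz \cite{Hi85}. Finally, Conlon, Fox, Gasarch, Harris, Ulrich and Zbarsky \cite{CFG} used induction over irreducible varieties and B\'ezout's theorem for a related Ramsey-type problem on distinct volumes. Lemma \ref{lemma:interpolation} below is an elementary substitute for that kind of induction.

\medskip

Section \ref{sect:covers} contains the interpolation lemma. Theorems \ref{thm:main} and \ref{thm:multicolor} are proved in Section \ref{sect:graphs}, and Theorem \ref{thm:hypergraph} in Section \ref{sect:hypergraphs}. We close with two remarks on sharpness.

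\section{Covering point sets by hypersurfaces}\label{sect:covers}

\subsection{Notation}

Throughout, $s=\binom{n+d}{d}$, and $\m x(j)$ is the $j$-th coordinate of $\m x\in\F^n$. The zero polynomial has degree $-\infty$. For $U\subset\F^n$, let $\mathcal{P}(U)$ be the vector space of functions $U\to\F$ that are restrictions of polynomials of degree at most $d$, and let $\rho(U)=\dim\mathcal{P}(U)$. There are $s$ monomials of degree at most $d$, so $\rho(U)\leq s$.

\begin{definition}
A \emph{$q$-cover} of $U\subset \F^n$ is a list of at most $q$ polynomials of degree at most $d$ such that every point of $U$ is a zero of one of them, but none of them is identically zero on $U$.
\end{definition}

\subsection{Interpolation}

\begin{lemma}\label{lemma:interpolation}
Let $q$ be a positive integer and let $V\subset\F^n$ be finite. If every $U\subset V$ with $|U|\geq 2$ has a $q$-cover, then $|V|\leq (sdq)^n$.
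\end{lemma}

\begin{proof}
We show by induction on $|U|$ that, for every $U\subset V$, every function $h:U\to\F$ is the restriction of a polynomial of degree less than $dq\rho(U)$. If $U$ is empty, take the zero polynomial, and if $|U|=1$, take a constant.

Otherwise, let $g_1,\dots,g_p$ be a $q$-cover of $U$. Let $U_j$ be the set of points of $U$ at which $g_j$ vanishes and none of $g_1,\dots,g_{j-1}$ does. Then $U_1,\dots,U_p$ partition $U$ into proper, possibly empty, subsets. The restriction map $\mathcal{P}(U)\to\mathcal{P}(U_j)$ is surjective, and its kernel contains the nonzero function $g_j|_U$. Hence $\rho(U_j)\leq\rho(U)-1$.

We choose polynomials $P_1,\dots,P_p$, in this order, so that on $U$ we have
\begin{equation}\label{equ:newton}
h=P_1+g_1P_2+g_1g_2P_3+\dots+g_1\cdots g_{p-1}P_p.
\end{equation}
On $U_j$, all terms after the $j$-th vanish, and the coefficient $g_1\cdots g_{j-1}$ of $P_j$ is nowhere zero. So once $P_1,\dots,P_{j-1}$ are chosen, requiring (\ref{equ:newton}) on $U_j$ just prescribes the values of $P_j$ on $U_j$. By induction, some $P_j$ of degree less than $dq(\rho(U)-1)$ takes these values. Each coefficient $g_1\cdots g_{j-1}$ has degree at most $dq$, so the right-hand side of (\ref{equ:newton}) has degree less than $dq\rho(U)$. This completes the induction.

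Taking $U=V$, we see that the monomials of degree less than $sdq$ span the $|V|$-dimensional space of all functions $V\to\F$. There are at most $(sdq)^n$ such monomials.
\end{proof}

\section{Monochromatic cliques in algebraic graphs}\label{sect:graphs}

It remains to find small covers when there is no large monochromatic clique.

\begin{lemma}\label{lemma:greedy}
Consider an algebraic coloring of complexity $(n,d,m)$ of the pairs of $V\subset\F^n$, in which every monochromatic clique has size at most $k$. Then every $U\subset V$ with $|U|\geq 2$ has an $(m+1)(k+1)$-cover.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_m$ define the coloring. Pick a coordinate $j$ that is not constant on $U$, and set $f_0(\m x,\m y)=\m x(j)-\m y(j)$. Let $I$ be the set of $i\in\{0,\dots,m\}$ for which $f_i$ is not identically zero on $U\times U$, so that $0\in I$. For each $i\in I$, fix $\m w_i\in U$ such that $f_i(\m x,\m w_i)$ is not identically zero on $U$.

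Call a possibly empty sequence $\m u_1,\dots,\m u_\ell\in U$ \emph{good} if, for every $i\in I$,
$$f_i(\m u_a,\m w_i)\neq 0\ \text{ for all } a,\qquad\text{and}\qquad f_i(\m u_a,\m u_b)\neq 0\ \text{ for all } a<b.$$
The terms of a good sequence are distinct because $0\in I$. They form a monochromatic clique, as every pair $(\m u_a,\m u_b)$ with $a<b$ has zero-pattern $[m]\setminus I$. Thus $\ell\leq k$.

Take a longest good sequence, and consider the following at most $(m+1)(k+1)$ polynomials in $\m x$, each of degree at most $d$:
$$f_i(\m x,\m w_i)\quad (i\in I),\qquad\qquad f_i(\m u_a,\m x)\quad (i\in I,\ 1\leq a\leq \ell).$$
None of them is identically zero on $U$. For the first kind this is the choice of $\m w_i$, and $f_i(\m u_a,\m x)$ is nonzero at $\m x=\m w_i$. Also, every point of $U$ is a zero of one of them, since otherwise it could be appended to the sequence. So they form the required cover.
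\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:multicolor}]
Let $k\geq 1$ be the size of a largest monochromatic clique. By Lemmas \ref{lemma:greedy} and \ref{lemma:interpolation},
$$N\leq\bigl(sd(m+1)(k+1)\bigr)^n\leq(4sdmk)^n.$$
Hence $k\geq N^{1/n}/(4sdm)$.
\end{proof}

\section{Monochromatic cliques in algebraic hypergraphs}\label{sect:hypergraphs}

For hypergraphs, only the greedy step has to be adjusted. Sets with fewer than $r$ elements count as monochromatic cliques.

\begin{proof}[Proof of Theorem \ref{thm:hypergraph}]
Let $f_1,\dots,f_m$ define the coloring on the vertex set $V$, let $k\geq 1$ be the size of a largest monochromatic clique, and put $q=2mk^{r-1}$. The theorem asserts that $N\leq(sdq)^n$. If this fails, then by Lemma \ref{lemma:interpolation} some $U\subset V$ with $|U|\geq2$ has no $q$-cover. That is,
\begin{itemize}
\item[$(*)$] if at most $q$ polynomials of degree at most $d$ are each nonzero somewhere on $U$, then there is a point of $U$ at which all of them are nonzero.
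\end{itemize}

Pick a coordinate $j$ that is not constant on $U$, and let $I$ be the set of $i\in[m]$ for which $f_i$ is not identically zero on $U^r$. Let $\mathcal{L}$ consist of the following polynomials in the vector variables $\m x_1,\dots,\m x_{k+1}$:
$$\m x_a(j)-\m x_b(j)\quad(a<b),\qquad\qquad f_i(\m x_{a_1},\dots,\m x_{a_r})\quad(i\in I,\ a_1<\dots<a_r).$$
Each member of $\mathcal{L}$ is nonzero somewhere on $U^{k+1}$, and each $\m x_a$ occurs in at most $k+m\binom{k}{r-1}\leq q$ members.

We substitute points $\m u_1,\dots,\m u_{k+1}\in U$ for the variables one at a time, maintaining that each member of $\mathcal{L}$ is nonzero for some values in $U$ of the remaining variables. Suppose that $\m u_1,\dots,\m u_{a-1}$ have been substituted. For each member involving $\m x_a$ separately, temporarily fix values in $U$ for $\m x_{a+1},\dots,\m x_{k+1}$ such that the resulting polynomial in $\m x_a$ is nonzero somewhere on $U$. By $(*)$, these polynomials are all nonzero at some $\m u_a\in U$, and substituting this point maintains the condition.

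In the end, every member of $\mathcal{L}$ is nonzero at $(\m u_1,\dots,\m u_{k+1})$. So these $k+1$ points are distinct, and every $r$-tuple $(\m u_{a_1},\dots,\m u_{a_r})$ with $a_1<\dots<a_r$ has zero-pattern $[m]\setminus I$. They form a monochromatic clique, contradicting the choice of $k$.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

The exponent in Theorem \ref{thm:multicolor} is optimal for every $n$. Take a finite set $A\subset\F$, and color each pair of points of $A^n$ by the first coordinate in which they differ. This coloring is algebraic of complexity $(n,1,n)$. The points of a clique of color $j$ have distinct $j$-th coordinates, so there are at most $|A|=N^{1/n}$ of them. The example uses $n$ colors, and we do not know whether the exponent in Theorem \ref{thm:main} is also optimal for every $n$.

If one is willing to use algebraic geometry as in \cite{CFG}, the factor $\binom{n+d}{d}$ can be removed from all three theorems. Work over the algebraic closure of $\F$. Let $X$ be an irreducible affine variety, and let $g$ be a polynomial of degree at most $d$ that is not identically zero on $X$. By B\'ezout's theorem \cite[Section I.7]{Ha77}, the irreducible components of $X\cap\{g=0\}$ have dimension $\dim X-1$, and their degrees sum to at most $d\deg X$. Under the hypothesis of Lemma \ref{lemma:interpolation}, the set $V\cap X$ has either at most one point or a $q$-cover, and no member of such a cover is identically zero on $X$. Induction on $\dim X$ therefore gives $|V\cap X|\leq(dq)^{\dim X}\deg X$, and in particular $|V|\leq(dq)^n$.

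\end{document}
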